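\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[3]

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathbb{W}_1}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\par\medskip\underline{\emph{Step #1}}:}

\title[Exact long term rate of the S-K approximation]
{The exact long term convergence rate of the Smoluchowski--Kramers approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

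\begin{document}

\begin{abstract}
Let $\nu_m$ be the stationary law of the position in the Langevin system
\[
dX_t^m=Y_t^mdt,\qquad m\,dY_t^m=b(X_t^m)dt+\sigma(X_t^m)dB_t-Y_t^mdt
\]
on $\R^{2d}$, and let $\nu$ be the stationary law of its small-mass limit
$dX_t=b(X_t)dt+\sigma(X_t)dB_t$. The coefficients are Lipschitz, $b$ is
dissipative, and $\sigma$ is bounded and uniformly elliptic. Liu, Liu and Xu
bounded the $1$-Wasserstein distance $\W(\nu_m,\nu)$ by $C\sqrt m|\ln m|$, and by
$C\sqrt m$ when $d=1$.

Under the same assumptions we prove that $\W(\nu_m,\nu)\le Cm$ in every
dimension, and we identify the limit of $\W(\nu_m,\nu)/m$. The order $m$ is
optimal in every dimension. We also show that the total variation distance is
$o(\sqrt m)$. The proofs combine Stein's method with an estimate of the Fisher
information in the velocity variable.
\end{abstract}
\maketitle

\section{Introduction}\label{s:intro}
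\subsection{Background}

The position $X^m_t$ and the velocity $Y^m_t$ of a particle with mass $m$ and unit
friction, driven by a force $b:\R^d\to\R^d$ and by a noise of intensity
$\sigma:\R^d\to\R^{d\times d}$, satisfy
\begin{equation}\label{EQ1}
\begin{cases}
dX_t^m=Y_t^mdt,\\
m\,dY_t^m=b(X_t^m)dt+\sigma(X_t^m)dB_t-Y_t^mdt,
\end{cases}
\end{equation}
with $B$ a standard Brownian motion in $\R^d$. The Smoluchowski--Kramers
approximation neglects inertia and replaces $X^m$ by the solution of
\begin{equation}\label{EQ2}
dX_t=b(X_t)dt+\sigma(X_t)dB_t.
\end{equation}

On bounded time intervals this approximation is well understood. Convergence goes
back to Nelson \cite{N} and Freidlin \cite{F}. State-dependent friction is treated
in \cite{HMVW}, irregular coefficients in \cite{XY}, higher-order pathwise
corrections in \cite{BW}, and strong and weak rates in infinite dimensions in
\cite{BL}. By the central limit theorem of Li, Xie, Yang and Zhang \cite{LXYZ},
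the error $X^m_t-X_t$ is exactly of size $\sqrt m$.

Less is known about the stationary position law $\nu_m$ of \eqref{EQ1}, which in
general has no closed form, and about its distance from the stationary law $\nu$
of \eqref{EQ2}. For additive noise on the torus, Monmarch\'e and Ramil \cite{MR}
obtained a Wasserstein bound for the joint stationary law, of order $\sqrt m$ up
to a logarithmic factor. The work closest to ours is that of Liu, Liu and Xu
\cite{LLX}. Extending the Stein approach of \cite{FSX}, they proved under
Assumptions \ref{A0}--\ref{A2} below that
\[
\W(\nu_m,\nu)\le C\sqrt m\,|\ln m|,
\]
and they removed the logarithm for $d=1$ and differentiable coefficients. More
recently, Jin and Tao \cite{JT} obtained the rate $m^{1/\alpha}$ for additive
$\alpha$-stable noise, $1<\alpha<2$, and noted that their argument can be adapted
to recover the rate of \cite{LLX}.

We show that the true order is $m$, with no assumption beyond those of
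\cite{LLX}.
\begin{itemize}[leftmargin=*]
\item In every dimension, $\W(\nu_m,\nu)\le Cm$.
\item More precisely, $\W(\nu_m,\nu)=\kappa m+o(m)$, with a constant $\kappa$
expressed through \eqref{EQ2} alone. In every dimension there are coefficients
with $\kappa>0$. For $d=1$, either $\kappa>0$, or $\sigma$ is constant and
$\nu_m=\nu$.
\item The stationary density in phase space has a first-order expansion in $L^1$.
As a consequence, $\|\nu_m-\nu\|_{\TV}=o(\sqrt m)$.
\end{itemize}

For smooth data, the order $m$ is what the classical formal expansion in powers of
$\sqrt m$ predicts (see \cite{P} for this technique). That expansion uses four
derivatives of the solution of Stein's equation. With Lipschitz coefficients and
test functions only three are available, and the third may be locally unbounded.
We make up for this with two estimates on the stationary law itself. First, the
conditional law of the rescaled velocity is Gaussian up to an error $O(m)$ in
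relative Fisher information. Odd velocity moments are therefore $O(\sqrt m)$ even
when tested against rough functions of the position, and this replaces the fourth
derivative. Second, the density of $\nu_m$ is bounded in $L^r_{\loc}$ for some
$r>1$, uniformly in $m$, which allows us to integrate the third derivative.

Several ideas are borrowed. Stein's equation and the identity \eqref{e:LLX} are
used as in \cite{LLX}, where the one-dimensional case of \eqref{e:odd} also
appears. Controlling the distance to local equilibrium by entropy dissipation is
standard for kinetic equations; see for example \cite{PS}. Our Fisher information
is, up to scaling, the stationary entropy production, whose small-mass limit was
studied in \cite{CBEA,B}. To handle it for rough coefficients we combine
mollification as in \cite{BR} with the commutator lemma of DiPerna and Lions
\cite{DL}.

The main theorems are stated at the end of this section. Section \ref{s:aux}
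collects the auxiliary results, and Section \ref{s:main} deduces the theorems from
them. Sections \ref{s:inv}--\ref{s:lim} contain the proofs of the auxiliary
results.

\subsection{Notation}
Repeated indices are summed. We write $x\cdot y$ for the inner product,
$A:A'=A_{ij}A'_{ij}$ for matrices, $|\cdot|$ for the Euclidean norm of any tensor,
and $B(z,r)$ for an open ball. For a symmetric $3$-tensor $T$ we put
$T[v,v,v]=T_{ijk}v_iv_jv_k$ and $(T:A)_k=T_{ijk}A_{ij}$. Derivatives of Lipschitz
and Sobolev functions are weak derivatives, and $\mu(\varphi)=\int\varphi\,d\mu$.

Let $\Lip_0(1)$ be the set of $1$-Lipschitz functions $h:\R^d\to\R$ with $h(0)=0$.
We use the dual forms
\[
\W(\mu,\mu')=\sup_{h\in\Lip_0(1)}|\mu(h)-\mu'(h)|,\qquad
\|\mu\|_{\TV}=\sup_{\varphi\in C_c^\infty,\ |\varphi|\le1}|\mu(\varphi)|,
\]
the second for finite signed measures. For $1<r<\infty$ and $k\ge0$, let
\[
\|\varphi\|_{r,k}=\sup_{z\in\R^d}(1+|z|)^{-k}\|\varphi\|_{L^r(B(z,1))}.
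\]
Throughout the paper,
\[
\e=\sqrt m,\qquad a=\tfrac12\sigma\sigma^T,
\]
and $G_x$ is the density of the Gaussian law $N(0,a(x))$. Constants $C$ may depend
on $d,b,\sigma$ and on the exponents involved, but not on $m$ or on the test
functions.

\subsection{Assumptions and main results}
The following hypotheses are those of \cite[Theorem 1.5]{LLX}. They are in force
throughout.

\begin{assumption}\label{A0}
{\bf(Lipschitz coefficients)} The maps $b$ and $\sigma$ are globally Lipschitz. We
fix $L_b>0$ with $|b(x)|^2\le L_b(1+|x|^2)$ for all $x$.
\end{assumption}

\begin{assumption}\label{A1}
{\bf(Ellipticity)} The map $\sigma$ is bounded, and $\sigma\sigma^T\ge\sigma_0I_d$
on $\R^d$ for some $\sigma_0>0$.
\end{assumption}

\begin{assumption}\label{A2}
{\bf(Dissipativity)} For some $c_1,c_2>0$ and all $x$, one has
$x\cdot b(x)\le c_1-c_2|x|^2$.
\end{assumption}

Put $m_0=\min\{1,c_2/(2L_b)\}$. For $0<m\le m_0$, each of \eqref{EQ1} and
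\eqref{EQ2} has a unique invariant probability measure (Propositions \ref{p:inv}
and \ref{p:known}). Let $\mu_m$ be the stationary law of $(X^m_t,\sqrt m\,Y^m_t)$,
so that $\nu_m$ is its first marginal.

\begin{thm}\label{thm1}
Under Assumptions \ref{A0}--\ref{A2}, for every $d\ge1$ there is a constant $C$
such that
\[
\W(\nu_m,\nu)\le Cm,\qquad 0<m\le m_0.
\]
\end{thm}

To describe the leading term, let $\A=a:\nabla^2+b\cdot\nabla$ and $P_t$ be the
generator and the semigroup of \eqref{EQ2}, and let $\rho$ be the density of
$\nu$. The stationary current velocity $u$ is defined by
\begin{equation}\label{e:u}
u_k=b_k-\rho^{-1}\partial_l(a_{kl}\rho).
\end{equation}
For Lipschitz $h$, set $f_h=-\int_0^\infty(P_th-\nu(h))\,dt$ and
\begin{equation}\label{e:Lambda}
\Lambda(h)=\int_{\R^d}\Big\{\frac12\big(a_{kl}\,\partial_la_{ij}-3a_{ij}u_k\big)
\partial_{ijk}f_h-b_iu_j\,\partial_{ij}f_h\Big\}\,d\nu .
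\end{equation}
By Proposition \ref{p:known} and \eqref{e:f2}--\eqref{e:f3} below, the integral
converges and
\[
\kappa:=\sup_{h\in\Lip_0(1)}|\Lambda(h)|<\infty.
\]

\begin{thm}\label{thm2}
Under Assumptions \ref{A0}--\ref{A2},
\begin{equation}\label{e:expansion}
\lim_{m\to0}\ \sup_{h\in\Lip_0(1)}
\Big|\frac{\nu_m(h)-\nu(h)}{m}-\Lambda(h)\Big|=0 .
\end{equation}
In particular, $\W(\nu_m,\nu)/m\to\kappa$. Moreover:
\begin{itemize}
\item[\rm(1)] Let $d=1$. Then $\Lambda(h)=\frac12\nu(aa'f_h''')$. If $\sigma$ is
not constant, then $\kappa>0$. If $\sigma$ is constant, then $\nu_m=\nu$.
\item[\rm(2)] Let $d\ge2$, $\sigma=\sqrt2I_d$ and $b(x)=-x+Jx$, where $J\ne0$ is
an antisymmetric matrix. Then $\kappa>0$.
\end{itemize}
\end{thm}

Thus the rate in Theorem \ref{thm1} cannot be improved in any dimension. The last
theorem shows that the correction of order $\sqrt m$ to the joint law is odd in
the velocity, so it does not affect the position marginal.

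\begin{thm}\label{thm3}
Let Assumptions \ref{A0}--\ref{A2} hold, let $p_m$ be the density of $\mu_m$, and
put $p_0(x,v)=\rho(x)G_x(v)$. Let $g$ be the odd polynomial in $v$ defined in
\eqref{e:g}. Then, as $m\to0$,
\[
\big\|p_m-(1+\sqrt m\,g)\,p_0\big\|_{L^1(\R^{2d})}=o(\sqrt m)
\qquad\text{and}\qquad
\|\nu_m-\nu\|_{\TV}=o(\sqrt m).
\]
\end{thm}

In total variation the rate $O(m)$ is false in general; see Remark \ref{r:TV}.

\section{Auxiliary lemmas}\label{s:aux}

We work in the variables $(x,v)=(x,\e y)$. The generator of \eqref{EQ1} then
becomes $\e^{-2}L_0+\e^{-1}L_1$, where
\[
L_0=a(x):\nabla_v^2-v\cdot\nabla_v,\qquad L_1=v\cdot\nabla_x+b(x)\cdot\nabla_v .
\]
It is convenient to allow $m=0$ by setting $\nu_0=\nu$ and $\mu_0=p_0\,dx\,dv$.

\subsection{The invariant distributions and their moments}

\begin{prop}\label{p:inv}
For $0<m\le m_0$, equation \eqref{EQ1} has a unique invariant probability measure.
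The measures $\mu_m$ and $\nu_m$ have densities $p_m$ and $\rho_m$, and
\begin{align}
\mu_m(|x|^k+|v|^k)&\le C_k\qquad(k\ge1),\label{e:mom}\\
\|\rho_m\|_{L^\infty}&\le C\e^{-d}.\label{e:crude}
\end{align}
\end{prop}

Existence, uniqueness and \eqref{e:mom} are also in \cite{LLX}. For the limiting
equation we quote the following standard facts.

\begin{prop}\label{p:known}
\leavevmode
\begin{itemize}
\item[\rm(1)] Equation \eqref{EQ2} has a unique invariant probability measure
$\nu$, and all its moments are finite. There is $\lambda>0$ such that
$|P_th(x)-\nu(h)|\le C(1+|x|^2)e^{-\lambda t}$ whenever $|h|\le1+|\cdot|^2$.
\item[\rm(2)] For Lipschitz $h$, the function $f_h$ belongs to $W^{2,r}_{\loc}$
for all $r<\infty$ and solves Stein's equation
\begin{equation}\label{e:stein}
\A f_h=h-\nu(h).
\end{equation}
\item[\rm(3)] The measure $\nu$ has a continuous, strictly positive density
$\rho\in W^{1,2}_{\loc}$, and $\nabla\ln\rho\in L^2(\nu)$.
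\end{itemize}
\end{prop}

Part (1) follows from the Lyapunov functions $(1+|x|^2)^k$ and
\cite[Theorem 6.1]{MT}; see also \cite[Proposition 2.2]{LLX}. Part (2) is
contained in \cite[Theorem 1]{PV}. Part (3) holds for every probability solution
of $\A^*\nu=0$ when $a$ is Lipschitz and uniformly elliptic and $b\in L^2(\nu)$ is
locally bounded; see \cite[Chapters 1 and 3]{BKRS}. In particular $u\in L^2(\nu)$,
and \eqref{e:mom} holds for $m=0$ as well.

\begin{lem}\label{l:stat}
Let $0<m\le m_0$. The identity
\begin{equation}\label{e:stat}
\mu_m(L_0\varphi+\e L_1\varphi)=0
\end{equation}
holds if $\varphi\in C^2(\R^{2d})$ and its derivatives up to order two grow at
most polynomially. It also holds if $\varphi=\sum_\alpha\varphi_\alpha(x)v^\alpha$
is a polynomial in $v$ with $\varphi_\alpha\in W^{1,2}_{\loc}$ and
$\varphi_\alpha,\nabla\varphi_\alpha\in L^2(\nu_m)$.
\end{lem}

Proposition \ref{p:inv} and Lemma \ref{l:stat} are proved in Section \ref{s:inv}.

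\subsection{The Fisher information estimate}
By an \emph{odd cubic} we mean a function
\[
K(x,v)=T(x)[v,v,v]+c(x)\cdot v
\]
with Borel coefficients $T$ and $c$, where $T$ is symmetric. Since
$L_0(T[v,v,v])=6(T:a)\cdot v-3T[v,v,v]$, the odd cubic
\begin{equation}\label{e:hat}
\widehat K=\tfrac13T[v,v,v]+(2\,T:a+c)\cdot v
\qquad\text{satisfies}\qquad -L_0\widehat K=K.
\end{equation}
Let $Q(x,v)=\frac12v\cdot a^{-1}(x)v$. Then
\[
L_1Q=\tfrac12\partial_k(a^{-1})_{ij}\,v_iv_jv_k+a^{-1}b\cdot v
\]
is an odd cubic, and we put $\psi_*=\widehat{L_1Q}$. As $a^{-1}$ is Lipschitz,
\begin{equation}\label{e:psistar}
|\nabla_v\psi_*|\le C(1+|x|+|v|^2).
\end{equation}
For $0\le m\le m_0$ and $\Phi:\R^{2d}\to\R^d$, write
$\|\Phi\|_m^2=\mu_m(\Phi\cdot a^{-1}\Phi)$. This norm is equivalent to that of
$L^2(\mu_m)$, uniformly in $m$.

\begin{prop}\label{p:fisher}
For $0<m\le m_0$ there is $U_m\in L^2(\mu_m;\R^d)$ such that
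\begin{equation}\label{e:score}
-\mu_m(L_0\psi)=\e\,\mu_m(U_m\cdot\nabla_v\psi)
\end{equation}
for every Borel function $\psi$ that is $C^2$ in $v$ with
$\nabla_v\psi\in L^2(\mu_m)$ and $\nabla_v^2\psi\in L^1(\mu_m)$. Moreover,
\begin{equation}\label{e:fisher}
\|U_m\|_m^2\le\mu_m(U_m\cdot\nabla_v\psi_*)\le C.
\end{equation}
\end{prop}

The proof, in Section \ref{s:fisher}, gives $\e U_m=v+a\nabla_vp_m/p_m$. Hence
$m\|U_m\|_m^2$ is the Fisher information of the velocity relative to $G_x$,
averaged over the position.

\subsection{Stein's equation}

\begin{lem}\label{l:first}
Let $0<m\le m_0$, and let $f\in W^{2,2}_{\loc}(\R^d)$ satisfy
$f,\nabla f,\nabla^2f\in L^4(\nu_m)$. With $\phi_f=\frac12v\cdot\nabla^2f\,v$,
\begin{equation}\label{e:first}
\nu_m(\A f)=\mu_m(L_0\phi_f)=-\e\,\mu_m(U_m\cdot\nabla^2f\,v).
\end{equation}
In particular, $|\nu_m(\A f)|\le C\e\|\nabla^2f\|_{L^4(\nu_m)}$.
\end{lem}

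\begin{proof}
We have $(L_0+\e L_1)(f+\e v\cdot\nabla f)=\e^2(v\cdot\nabla^2f\,v+b\cdot\nabla f)$.
Lemma \ref{l:stat} therefore gives
\begin{equation}\label{e:LLX}
\nu_m(\A f)=\mu_m(a:\nabla^2f-v\cdot\nabla^2f\,v).
\end{equation}
The integrand on the right is $L_0\phi_f$, so \eqref{e:first} follows from
\eqref{e:score}. The final bound follows from H\"older's inequality,
\eqref{e:fisher} and \eqref{e:mom}.
\end{proof}

The next two propositions are proved in Section \ref{s:reg}.

\begin{prop}\label{p:reg}
Let $1<r<\infty$. If $h$ is Lipschitz and $|h|\le1+|\cdot|$, then
$\sum_{j=0}^2\|\nabla^jf_h\|_{r,4}\le C_r$, whatever the Lipschitz constant of
$h$. If $h\in\Lip_0(1)$, then also $f_h\in W^{3,r}_{\loc}$ and
$\|\nabla^3f_h\|_{r,6}\le C_r$.
\end{prop}

\begin{prop}\label{p:int}
Let $q=d+4$ and $k\ge0$. For all Borel functions $\varphi$ on $\R^d$,
\[
\|\varphi\|_{L^4(\nu_m)}\le C_k\|\varphi\|_{8q,k},\qquad 0\le m\le m_0.
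\]
\end{prop}

Together they give, uniformly in $0\le m\le m_0$,
\begin{align}
\textstyle\sum_{j=0}^2\|\nabla^jf_h\|_{L^4(\nu_m)}&\le C
&&\text{if $h$ is Lipschitz and }|h|\le1+|\cdot|,\label{e:f2}\\
\|\nabla^3f_h\|_{L^4(\nu_m)}&\le C&&\text{if }h\in\Lip_0(1).\label{e:f3}
\end{align}

\subsection{The small-mass limit of \texorpdfstring{$U_m$}{Um}}
The results of this subsection are not needed for Theorem \ref{thm1}. They are
proved in Section \ref{s:lim}.

\begin{lem}\label{l:tv}
Let $\varphi\in C_c^\infty(\R^{2d})$ with $|\varphi|\le1$, and put
$\bar\varphi(x)=\int\varphi(x,v)G_x(v)\,dv$. There is a solution $\psi$ of
$-L_0\psi=\varphi-\bar\varphi$, of class $C^2$ in $v$ with $\nabla_v\psi$ and
$\nabla^2_v\psi$ bounded, such that
$\Psi_\varphi=\nabla_v\psi-\nabla^2f_{\bar\varphi}\,v$ satisfies
\[
\mu_m(\varphi)-\mu_0(\varphi)=\e\,\mu_m(U_m\cdot\Psi_\varphi),\qquad
\|\Psi_\varphi\|_{L^2(\mu_m+\mu_0)}\le C
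\]
for $0<m\le m_0$. In particular, $\|\mu_m-\mu_0\|_{\TV}\le C\e$.
\end{lem}

Define
\begin{equation}\label{e:g}
\theta=\ln\rho-\tfrac12\ln\det a,\qquad g=\psi_*-v\cdot\nabla\theta,\qquad
U_0=a\nabla_vg.
\end{equation}
By Proposition \ref{p:known}(3), $g$ is an odd cubic with coefficients in
$L^2(\nu)$. Hence $U_0$ is even in $v$ and belongs to $L^2(\mu_0)$.

\begin{prop}\label{p:lim}
\leavevmode
\begin{itemize}
\item[\rm(1)] For every odd cubic $\psi=T[v,v,v]+c\cdot v$ with $T,c\in L^2(\nu)$,
\begin{equation}\label{e:U0}
\mu_0(U_0\cdot\nabla_v\psi)
=\nu\big(3T_{ijk}(a_{ij}u_k-a_{kl}\partial_la_{ij})+c\cdot u\big).
\end{equation}
\item[\rm(2)] There are numbers $\omega(m)$, tending to $0$ as $m\to0$, such that
for all $\Psi\in L^2(\mu_m+\mu_0;\R^d)$,
\begin{equation}\label{e:strong}
|\mu_m(U_m\cdot\Psi)-\mu_0(U_0\cdot\Psi)|\le\omega(m)\|\Psi\|_{L^2(\mu_m+\mu_0)}.
\end{equation}
\end{itemize}
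\end{prop}

\section{Proof of main results}\label{s:main}

\subsection{Proof of Theorem \ref{thm1}}
\begin{proof}
Fix $h\in\Lip_0(1)$ and write $f=f_h$. Consider the odd cubic
\[
K_h=L_1\phi_f=\tfrac12\nabla^3f[v,v,v]+(\nabla^2f\,b)\cdot v.
\]

\step1 Reduction to an odd moment. By \eqref{e:f2} and \eqref{e:f3}, Lemma
\ref{l:first} applies to $f$ and Lemma \ref{l:stat} applies to $\phi_f$. With
\eqref{e:stein} they give
\begin{equation}\label{e:odd}
\nu_m(h)-\nu(h)=\nu_m(\A f)=\mu_m(L_0\phi_f)=-\e\,\mu_m(K_h).
\end{equation}

\step2 A second factor $\e$. By \eqref{e:hat},
\begin{equation}\label{e:Khat}
\widehat K_h=\tfrac16\nabla^3f[v,v,v]+(\nabla^3f:a+\nabla^2f\,b)\cdot v,
\end{equation}
so that $|\nabla_v^2\widehat K_h|\le C|v||\nabla^3f|$ and
\[
|\nabla_v\widehat K_h|\le C(1+|v|^2)|\nabla^3f|+C(1+|x|)|\nabla^2f|.
\]
H\"older's inequality, \eqref{e:mom}, \eqref{e:f2} and \eqref{e:f3} show that
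$\nabla_v^2\widehat K_h\in L^1(\mu_m)$ and
\begin{equation}\label{e:Kbound}
\|\nabla_v\widehat K_h\|_{L^2(\mu_m)}\le C,\qquad 0\le m\le m_0.
\end{equation}
We may thus take $\psi=\widehat K_h$ in \eqref{e:score}, which requires no
derivative in $x$. Since $K_h=-L_0\widehat K_h$, identity \eqref{e:odd} becomes
\begin{equation}\label{e:key}
\nu_m(h)-\nu(h)=-m\,\mu_m(U_m\cdot\nabla_v\widehat K_h).
\end{equation}

\step3 Conclusion. By the Cauchy--Schwarz inequality, \eqref{e:fisher} and
\eqref{e:Kbound}, the right side of \eqref{e:key} is at most $Cm$ in absolute
value. The constant does not depend on $h$, and the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm2} (The leading term)}
\begin{proof}
\underline{\emph{Step 1}}: The expansion. Inserting \eqref{e:Khat} in
\eqref{e:U0}, we find
\begin{align*}
\mu_0(U_0\cdot\nabla_v\widehat K_h)
&=\nu\Big(\tfrac12(a_{ij}u_k-a_{kl}\partial_la_{ij})\partial_{ijk}f_h
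+a_{ij}u_k\partial_{ijk}f_h+b_iu_j\partial_{ij}f_h\Big)\\
&=-\Lambda(h).
\end{align*}
By \eqref{e:key}, \eqref{e:strong} and \eqref{e:Kbound}, the supremum in
\eqref{e:expansion} is at most $C\omega(m)$. This proves \eqref{e:expansion}.

\step2 A criterion for $\kappa>0$. If $f\in C_c^\infty(\R^d)$, then $h=\A f$ is
Lipschitz, $\nu(h)=0$, and $f_h=f-\nu(f)$ by Dynkin's formula and Proposition
\ref{p:known}(1). The functional $\Lambda$ is linear and vanishes on constants.
Hence $\kappa>0$ as soon as the integral in \eqref{e:Lambda}, with some
$f\in C_c^\infty$ in place of $f_h$, is nonzero.

\step3 Proof of (1). The equation $\A^*\nu=0$ says that $\dv(u\rho)=0$. For $d=1$
the function $u\rho$ is thus constant and integrable, so $u=0$. This gives the
formula for $\Lambda$. If $\kappa=0$, Step 2 shows that $(aa'\rho)'''=0$ in the
sense of distributions. Then $aa'\rho$ is an integrable polynomial, so it
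vanishes. Hence $a$ is constant, and by continuity so is $\sigma$. If $\sigma$ is
constant, then $\mu_m$ is the usual Gibbs measure, with density proportional to
$\exp\{a^{-1}(\int_0^xb-v^2/2)\}$, and its first marginal is $\nu$.

\step4 Proof of (2). Here $a=I_d$, $\nu=N(0,I_d)$ and $u(x)=Jx$. Take
$\chi\in C_c^\infty(\R^d)$ equal to $1$ near the origin, and let
$f_R(x)=-\frac12|x|^2\chi(x/R)$. The second and third derivatives of $f_R$ are
bounded uniformly in $R\ge1$. By dominated convergence,
\[
\lim_{R\to\infty}\Lambda(\A f_R)=\nu(b\cdot u)=\nu(|Jx|^2)=|J|^2>0,
\]
and Step 2 applies.
\end{proof}

\subsection{Proof of Theorem \ref{thm3} (Total variation)}
\begin{proof}
Let $\varphi$, $\psi$ and $\Psi_\varphi$ be as in Lemma \ref{l:tv}. Recall that
$U_0$ is even and $g$ is odd in $v$. Gaussian integration by parts at fixed $x$
gives
\[
\mu_0(U_0\cdot\Psi_\varphi)=\mu_0(a\nabla_vg\cdot\nabla_v\psi)
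=-\mu_0(gL_0\psi)=\mu_0\big(g(\varphi-\bar\varphi)\big)=\mu_0(g\varphi).
\]
Lemma \ref{l:tv} and \eqref{e:strong} now yield
\[
|\mu_m(\varphi)-\mu_0(\varphi)-\e\mu_0(g\varphi)|\le C\e\,\omega(m).
\]
The first assertion follows by taking the supremum over $\varphi$. The second
follows by integrating in $v$, because $\int gp_0\,dv=0$.
\end{proof}

\begin{rem}\label{r:TV}
Let $d=1$, and suppose that $\|\nu_m-\nu\|_{\TV}\le Cm$ along a sequence $m\to0$.
For $f\in C_c^\infty((-R,R))$, Theorem \ref{thm2} gives
\[
\Big|\int f'''aa'\rho\,dx\Big|=2|\Lambda(\A f)|\le C\|\A f\|_\infty
\le C_R\|f''\|_\infty .
\]
By the Hahn--Banach theorem, $(aa'\rho)'$ is then the sum of a finite measure and
an affine function on $(-R,R)$. Since $a\rho=C\exp(\int_0^xb/a)$ is positive and
$C^1$, it follows that $a'\in BV_{\loc}$. Therefore
$\|\nu_m-\nu\|_{\TV}/m\to\infty$ whenever $a'\notin BV_{\loc}$.
\end{rem}

\section{Proof of Proposition \ref{p:inv} and Lemma \ref{l:stat}}\label{s:inv}

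\begin{proof}
\underline{\emph{Step 1}}: Existence and position moments. Let
$\mathcal L=\e^{-2}L_0+\e^{-1}L_1$. Following \cite{LLX,JT}, we use a quadratic
Lyapunov function, $H=1+|x+\e v|^2+\e^2|v|^2$. We have
$4\e|v||b|\le\frac43|v|^2+3m|b|^2$ and $3mL_b\le\frac32c_2$. Hence
\[
\mathcal LH=4\operatorname{tr}a-2|v|^2+2x\cdot b+4\e v\cdot b
\le C-\tfrac{c_2}2|x|^2-\tfrac23|v|^2\le C-2\lambda_0H,
\]
with $\lambda_0>0$ independent of $m$. Since $|\nabla_vH|^2\le C\e^2H$, for every
integer $k\ge1$ we get
\[
\mathcal LH^k\le-2k\lambda_0H^k+C_kH^{k-1}\le C_k-\lambda_0H^k.
\]
By It\^o's formula and localization, the process $Z_t=(X^m_t,\e Y^m_t)$ started at
$z$ satisfies $\mathbb EH^k(Z_t)\le e^{-\lambda_0t}H^k(z)+C_k$. It is a Feller
process, so the Krylov--Bogoliubov theorem provides an invariant probability
measure $\mu_m$. For $N>0$, invariance and Jensen's inequality give
\[
\mu_m(H^k\wedge N)\le\mu_m\big((e^{-\lambda_0t}H^k+C_k)\wedge N\big).
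\]
Letting $t\to\infty$ and then $N\to\infty$ yields $\mu_m(H^k)\le C_k$. Thus all
moments of $\mu_m$ are finite. Those of $x$ are bounded uniformly in $m$, because
$|x|^2\le2H$.

\step2 Velocity moments. It\^o's formula for the stationary process now proves
\eqref{e:stat} for the first class of functions in Lemma \ref{l:stat}. The choice
$\varphi=|v|^{2k}$ gives
\[
\mu_m(|v|^{2k})\le C_k\mu_m(|v|^{2k-2})+\e\,\mu_m(|b||v|^{2k-1}),
\]
and Young's inequality completes the proof of \eqref{e:mom}.

\step3 Densities and uniqueness. The pair
$(\xi_s,V_s)=(\e^{-1}X^m_{ms},\e Y^m_{ms})$ solves
\[
d\xi_s=V_s\,ds,\qquad
dV_s=\big(\e b(\e\xi_s)-V_s\big)ds+\sigma(\e\xi_s)\,d\widetilde B_s
\]
for a Brownian motion $\widetilde B$. We use the following case of
\cite[Theorem 1.1(i)]{CMPZ}; see also \cite{DM}. Suppose that a kinetic system of
this form has a Lipschitz drift and a bounded, Lipschitz, uniformly elliptic
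diffusion coefficient. Then its transition law at time $1$ has a density
$\mathsf p$ with
\[
0<\mathsf p(z,z')\le C\exp\big(-|z'-\vartheta(z)|^2/C\big),\qquad z,z'\in\R^{2d},
\]
where $\vartheta$ is a deterministic map. The constant depends only on $d$, on the
ellipticity bounds, and on upper bounds for the Lipschitz constants and for the
drift at the origin. In our case these bounds are uniform in $\e\le1$.

Strict positivity shows that every invariant probability measure is equivalent to
Lebesgue measure, so there is only one. Integrating the upper bound over the final
velocity, we see that the density of $\xi_1$ is at most $C$ for every initial law.
In stationarity $\e\xi_1$ has law $\nu_m$, which proves \eqref{e:crude}.

\step4 Sobolev coefficients. For polynomials in $v$ of a fixed degree,
\eqref{e:mom} and the Cauchy--Schwarz inequality give
\[
\mu_m(|L_0\varphi|+|L_1\varphi|)\le C\sum_\alpha
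\big(\|\varphi_\alpha\|_{L^2(\nu_m)}+\|\nabla\varphi_\alpha\|_{L^2(\nu_m)}\big).
\]
Each $\varphi_\alpha$ can be approximated in this norm by functions in
$C_c^\infty$: first multiply by a cutoff $\chi(x/R)$, then mollify, using that
$\rho_m$ is bounded. Hence \eqref{e:stat} extends to the second class of
functions.
\end{proof}

\section{Proof of Proposition \ref{p:fisher}}\label{s:fisher}

\begin{proof}
Fix $m$, and write $p=p_m$ and $z=(x,v)$. We have
$L_0+\e L_1=a:\nabla_v^2+F\cdot\nabla_z$, where the vector field
$F=(\e v,\e b(x)-v)$ is Lipschitz and $\dv F=-d$.

\step1 A commutator estimate. Let $\eta$ be the probability density on $\R^{2d}$
proportional to $(1+|z|^2)^{-2d}$. It satisfies $|z||\nabla\eta(z)|\le4d\,\eta(z)$.
Put $\eta^\delta=\delta^{-2d}\eta(\cdot/\delta)$ and $p^\delta=p*\eta^\delta$. The
function $p^\delta$ is smooth and positive, and it tends to $0$ at infinity. For a
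Lipschitz function $\zeta$ on $\R^{2d}$ and $1\le l\le2d$, define
\begin{align*}
\mathcal R^\delta_l[\zeta](z)
&=\partial_{z_l}\big((\zeta p)*\eta^\delta\big)(z)-\zeta(z)\partial_{z_l}p^\delta(z)\\
&=\int\frac{\zeta(z-\delta w)-\zeta(z)}{\delta}\,\partial_l\eta(w)\,p(z-\delta w)\,dw .
\end{align*}
We claim that
\begin{equation}\label{e:comm}
|\mathcal R^\delta_l[\zeta]|\le4d\,\Lip(\zeta)\,p^\delta,\qquad
\mathcal R^\delta_l[\zeta]\to p\,\partial_{z_l}\zeta\ \text{ in $L^1(\R^{2d})$ as }\delta\to0 .
\end{equation}
The bound is immediate. For fixed $w$, Rademacher's theorem and the continuity of
translations in $L^1$ show that the integrand converges in $L^1(dz)$ to
$-(w\cdot\nabla\zeta(z))\,\partial_l\eta(w)p(z)$. Its $L^1(dz)$ norm is at most
$4d\,\Lip(\zeta)\eta(w)$. Since $\int w_k\partial_l\eta\,dw=-\mathbf 1_{\{k=l\}}$,
dominated convergence proves \eqref{e:comm}.

\step2 The entropy balance. Taking $\varphi=\eta^\delta(z-\cdot)$ in
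\eqref{e:stat} gives
\[
\partial_{v_i}\partial_{v_j}\big((a_{ij}p)*\eta^\delta\big)
=\dv_z\big((Fp)*\eta^\delta\big).
\]
Apply \eqref{e:comm} to the components of $F$ and to the functions $a_{ij}$, which
do not depend on $v$. The equation becomes
\begin{equation}\label{e:moll}
\dv_v(a\nabla_vp^\delta+s^\delta)=F\cdot\nabla_zp^\delta-d\,p^\delta+r^\delta,
\end{equation}
where $|s^\delta|\le Cp^\delta$ and $\|s^\delta\|_{L^1}+\|r^\delta\|_{L^1}\to0$.

Fix $\chi\in C_c^\infty((0,\infty))$ with $0\le\chi\le1$. Define $\beta$ by
$\beta(0)=\beta'(0)=0$ and $\beta''(t)=\chi(t)/t$, and put
\[
\gamma(t)=t\beta'(t)-\beta(t)=\int_0^t\chi(s)\,ds\le t .
\]
Then $\beta'$ is bounded, and $\beta(p^\delta)$ and $\beta'(p^\delta)$ have
compact support. Multiplying \eqref{e:moll} by $\beta'(p^\delta)$ and integrating
by parts over $\R^{2d}$, we obtain
\begin{align*}
I_\delta&:=\int\frac{\chi(p^\delta)}{p^\delta}\,\nabla_vp^\delta\cdot a\nabla_vp^\delta\\
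&=d\int\gamma(p^\delta)-\int\beta'(p^\delta)r^\delta
-\int\frac{\chi(p^\delta)}{p^\delta}\,\nabla_vp^\delta\cdot s^\delta\\
&\le d+\|\beta'\|_\infty\|r^\delta\|_{L^1}+CI_\delta^{1/2}\|s^\delta\|_{L^1}^{1/2}.
\end{align*}
In the last line we used $|s^\delta|^2/p^\delta\le C|s^\delta|$. As $I_\delta$ is
finite, it follows that $\limsup_{\delta\to0}I_\delta\le d$.

\step3 Construction of $U_m$. For $\Phi\in C_c^\infty(\R^{2d};\R^d)$,
\[
\Big|\int\gamma(p^\delta)\dv_v\Phi\Big|
=\Big|\int\chi(p^\delta)\nabla_vp^\delta\cdot\Phi\Big|
\le I_\delta^{1/2}\Big(\int\Phi\cdot a^{-1}\Phi\,p^\delta\Big)^{1/2}.
\]
Let $\delta\to0$, and then let $\chi$ increase to $1$ on $(0,\infty)$. This gives
$|\mu_m(\dv_v\Phi)|\le\sqrt d\,\|\Phi\|_m$. By the Riesz representation theorem,
there is a vector field $S$ with
\[
\|S\|_m^2\le d,\qquad \nabla_vp=-a^{-1}Sp\ \text{ in the sense of distributions.}
\]
Since $Sp\in L^1(\R^{2d})$, for almost every $x$ the function $p(x,\cdot)$ lies in
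$W^{1,1}(\R^d)$ and has this gradient.

Let $\psi$ be as in the statement. For almost every $x$, the field
$p\,a\nabla_v\psi$ and its divergence $(a:\nabla_v^2\psi-S\cdot\nabla_v\psi)p$ are
integrable in $v$, so the divergence has integral zero. Integrating in $x$, we get
\begin{equation}\label{e:S}
\mu_m(a:\nabla_v^2\psi)=\mu_m(S\cdot\nabla_v\psi).
\end{equation}
Hence \eqref{e:score} holds with $U_m=(v-S)/\e$.

\step4 The uniform bound. With $\psi=Q$, identity \eqref{e:S} reads
$\mu_m(S\cdot a^{-1}v)=d$. Since $L_0Q=d-v\cdot a^{-1}v$, we obtain
\[
\e^2\|U_m\|_m^2=\|v\|_m^2-2d+\|S\|_m^2\le\|v\|_m^2-d=-\mu_m(L_0Q).
\]
Now use Lemma \ref{l:stat}, then \eqref{e:hat}, then \eqref{e:score}:
\[
-\mu_m(L_0Q)=\e\,\mu_m(L_1Q)=-\e\,\mu_m(L_0\psi_*)
=\e^2\mu_m(U_m\cdot\nabla_v\psi_*).
\]
Together with \eqref{e:psistar} and \eqref{e:mom}, this gives
\[
\|U_m\|_m^2\le\mu_m(U_m\cdot\nabla_v\psi_*)\le C\|U_m\|_m .
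\]
As $\|U_m\|_m<\infty$ by Step 3, \eqref{e:fisher} follows.
\end{proof}

\section{Proof of Propositions \ref{p:reg} and \ref{p:int}}\label{s:reg}

\subsection{Elliptic estimates}
We quote three classical facts from \cite[Theorems 9.11, 9.19, 6.14 and 9.1]{GT}.
For $d=1$ they are elementary.

\begin{lem}\label{l:ell}
Let $1<r<\infty$. Let $\mathcal B=\tilde a:\nabla^2+\tilde b\cdot\nabla$ be
uniformly elliptic with Lipschitz coefficients on a ball $D$, and let $D'$ be a
smaller concentric ball.
\begin{itemize}
\item[\rm(1)] For $w\in W^{2,r}(D)$, one has
$\|w\|_{W^{2,r}(D')}\le C(\|w\|_{L^r(D)}+\|\mathcal Bw\|_{L^r(D)})$.
\item[\rm(2)] If $w\in W^{2,r}_{\loc}(D)$ and $\mathcal Bw\in W^{1,r}_{\loc}(D)$,
then $w\in W^{3,r}_{\loc}(D)$.
\item[\rm(3)] For $\varphi\in C_c^\infty(D)$ there is $w\in C^2(\overline D)$ with
$\mathcal Bw=\varphi$ in $D$ and $w=0$ on $\partial D$. It satisfies
$\sup_D|w|\le C\|\varphi\|_{L^d(D)}$.
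\end{itemize}
The constants depend only on $d$, $r$, the radii, the ellipticity bounds and the
Lipschitz constant of $\tilde a$, and an upper bound for $|\tilde b|$.
\end{lem}

\subsection{Proof of Proposition \ref{p:reg}}
\begin{proof}
As in \cite{LLX}, we offset the growth of $b$ by working on small balls. Fix
$z\in\R^d$, and let $\ell=(1+|z|)^{-1}$ and $x_0\in B(z,1)$. In the variable
$\xi=(x-x_0)/\ell\in B(0,2)$, the operator $\ell^2\A$ has coefficients
$a(x_0+\ell\xi)$ and $\ell b(x_0+\ell\xi)$. They satisfy the hypotheses of Lemma
\ref{l:ell} uniformly in $z$ and $x_0$. Hence, for $w\in W^{2,r}_{\loc}$,
\[
\|w\|_{W^{2,r}(B(x_0,\ell))}\le C\ell^{-2}
\big(\|w\|_{L^r(B(x_0,2\ell))}+\|\A w\|_{L^r(B(x_0,2\ell))}\big).
\]
Sum the $r$-th powers over a maximal $\ell$-separated set of points
$x_0\in B(z,1)$. The balls $B(x_0,\ell)$ cover $B(z,1)$, while the balls
$B(x_0,2\ell)$ lie in $B(z,3)$ and have bounded overlap. Therefore
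\begin{equation}\label{e:weighted}
\sum_{j=0}^2\|\nabla^jw\|_{r,k+2}\le C_{r,k}\big(\|w\|_{r,k}+\|\A w\|_{r,k}\big).
\end{equation}

If $h$ is Lipschitz and $|h|\le1+|\cdot|$, Proposition \ref{p:known} gives
$|f_h|+|\A f_h|\le C(1+|x|^2)$. The first assertion is then \eqref{e:weighted}
with $k=2$. If $h\in\Lip_0(1)$, Lemma \ref{l:ell}(2) gives
$f_h\in W^{3,r}_{\loc}$, and we may differentiate \eqref{e:stein}:
\[
\A\,\partial_lf_h=\partial_lh-\partial_la:\nabla^2f_h-\partial_lb\cdot\nabla f_h .
\]
The right side is bounded in $\|\cdot\|_{r,4}$ by the first assertion. Applying
\eqref{e:weighted} to $w=\partial_lf_h$ with $k=4$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{p:int}}
\begin{proof}
Put $\rho_0=\rho$ and $q'=q/(q-1)$.

\step1 We show that
\begin{equation}\label{e:Lq}
\|\rho_m\|_{L^{q'}(B(z,1))}\le C,\qquad z\in\R^d,\quad 0\le m\le m_0.
\end{equation}
Let $\varphi\in C_c^\infty(B(z,1))$. Let $w$ solve $a:\nabla^2w=\varphi$ in
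$B(z,3)$ with zero boundary values. Lemma \ref{l:ell}(1),(3) and the Sobolev
embedding for $q>d$ give
\[
\|w\|_{C^1(B(z,2))}+\|w\|_{W^{2,q}(B(z,2))}\le C\|\varphi\|_{L^q},
\]
with $C$ independent of $z$. Fix $\chi\in C_c^\infty(B(0,2))$ equal to $1$ on
$B(0,1)$, and set $f=\chi(\cdot-z)w\in C_c^2(\R^d)$. Then
\[
|\A f(x)-\varphi(x)|\le C(1+|x|)\|\varphi\|_{L^q},\qquad
\|\nabla^2f\|_{L^q}\le C\|\varphi\|_{L^q}.
\]
For $m=0$ we have $\nu(\A f)=0$. For $m>0$, the factor $\e$ in Lemma \ref{l:first}
absorbs the loss in \eqref{e:crude}. Indeed, since $q\ge4$ and $q\ge d$,
\[
|\nu_m(\A f)|\le C\e\|\nabla^2f\|_{L^q(\nu_m)}
\le C\e^{1-d/q}\|\nabla^2f\|_{L^q}\le C\|\varphi\|_{L^q}.
\]
In both cases \eqref{e:mom} gives $|\nu_m(\varphi)|\le C\|\varphi\|_{L^q}$, and
\eqref{e:Lq} follows by duality.

\step2 Summation. By \eqref{e:mom}, $\nu_m(B(z,1))\le C_N(1+|z|)^{-2N}$ for every
$N$. For a Borel function $\varphi$, the Cauchy--Schwarz inequality, H\"older's
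inequality and \eqref{e:Lq} give
\[
\int_{B(z,1)}|\varphi|^4d\nu_m
\le\nu_m(B(z,1))^{1/2}\Big(\int_{B(z,1)}|\varphi|^8\rho_m\,dx\Big)^{1/2}
\le C_N(1+|z|)^{4k-N}\|\varphi\|_{8q,k}^4 .
\]
Choose $N>4k+d$ and sum over $z\in d^{-1/2}\mathbb Z^d$. The corresponding unit
balls cover $\R^d$, so the proposition follows.
\end{proof}

\section{Proof of Lemma \ref{l:tv} and Proposition \ref{p:lim}}\label{s:lim}

\subsection{Proof of Lemma \ref{l:tv}}
\begin{proof}
At fixed $x$, the operator $L_0$ generates the Ornstein--Uhlenbeck semigroup
\[
O_t\varphi(x,v)=\int\varphi\big(x,e^{-t}v+\sqrt{1-e^{-2t}}\,w\big)G_x(w)\,dw .
\]
Put $\psi=\int_0^\infty(O_t\varphi-\bar\varphi)\,dt$. Since
$|\nabla_v^jO_t\varphi|\le e^{-jt}\|\nabla_v^j\varphi\|_\infty$, the function
$\psi$ is $C^2$ in $v$ with bounded first and second derivatives, and
$-L_0\psi=\varphi-\bar\varphi$. Integration by parts in $w$ and $|\varphi|\le1$
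give $|\nabla_vO_t\varphi|\le Ce^{-t}(1-e^{-2t})^{-1/2}$. Hence
$|\nabla_v\psi|\le C$, with $C$ independent of $\varphi$.

The function $\bar\varphi$ is Lipschitz and bounded by $1$, so \eqref{e:f2} and
\eqref{e:mom} give the bound on $\Psi_\varphi$. Finally, by \eqref{e:stein},
\eqref{e:score} and \eqref{e:first},
\[
\mu_m(\varphi)-\mu_0(\varphi)=-\mu_m(L_0\psi)+\nu_m(\A f_{\bar\varphi})
=\e\,\mu_m(U_m\cdot\Psi_\varphi).
\]
The total variation bound follows from \eqref{e:fisher}.
\end{proof}

\subsection{Proof of Proposition \ref{p:lim}}
\begin{proof}
Let $\mathcal O$ be the space of odd cubics with coefficients in
$C_c^\infty(\R^d)$. If $\psi$ is an odd cubic with coefficients in $L^2(\nu)$,
then $\nabla_v\psi$ is a limit in $L^2(\mu_0)$ of fields $\nabla_v\psi_n$ with
$\psi_n\in\mathcal O$. It suffices to approximate the coefficients in $L^2(\nu)$.

\step1 Proof of (1). Up to an additive constant, $\ln p_0=\theta-Q$. Hence
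\[
L_0g=v\cdot\nabla\theta-L_1Q=L_1\ln p_0 .
\]
The vector field $(v,b(x))$ has zero divergence. For $\psi\in\mathcal O$, two
integrations by parts therefore give
\begin{equation}\label{e:ibp}
\mu_0(L_1\psi)=-\mu_0(\psi\,L_1\ln p_0)=-\mu_0(\psi L_0g)
=\mu_0(U_0\cdot\nabla_v\psi).
\end{equation}
On the other hand, the second and fourth moments of $G_x$ give
\[
\mu_0(L_1\psi)=\nu\big(3a_{ij}a_{kl}\partial_lT_{ijk}+3T_{ijk}a_{ij}b_k
+a_{kl}\partial_lc_k+b\cdot c\big).
\]
Integrate by parts, using $\partial_l(a_{kl}\rho)=(b_k-u_k)\rho$ from \eqref{e:u}.
This proves \eqref{e:U0} for $\psi\in\mathcal O$. Both sides of \eqref{e:U0} are
continuous in $T,c\in L^2(\nu)$, so (1) follows.

\step2 Weak convergence. By Lemma \ref{l:tv}, \eqref{e:mom} and the
Cauchy--Schwarz inequality,
\begin{equation}\label{e:poly}
\lim_{m\to0}\int|\varphi|\,d|\mu_m-\mu_0|=0
\end{equation}
for every Borel function $\varphi$ of polynomial growth. For $\psi\in\mathcal O$,
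\eqref{e:score} and \eqref{e:stat} give $\mu_m(U_m\cdot\nabla_v\psi)=\mu_m(L_1\psi)$.
By \eqref{e:poly} and \eqref{e:ibp},
\begin{equation}\label{e:weak}
\lim_{m\to0}\mu_m(U_m\cdot\nabla_v\psi)=\mu_0(U_0\cdot\nabla_v\psi).
\end{equation}
This limit also holds for $\psi_*$. Indeed, for $\psi\in\mathcal O$,
\eqref{e:fisher}, \eqref{e:psistar} and \eqref{e:poly} give
\[
\limsup_{m\to0}\big|\mu_m\big(U_m\cdot\nabla_v(\psi_*-\psi)\big)\big|
\le C\|\nabla_v(\psi_*-\psi)\|_{L^2(\mu_0)}.
\]
The same bound holds for $|\mu_0(U_0\cdot\nabla_v(\psi_*-\psi))|$, and the right
side can be made arbitrarily small.

\step3 We show that
\begin{equation}\label{e:energy}
\limsup_{m\to0}\|U_m\|_m^2\le\|U_0\|_0^2 .
\end{equation}
Recall that $\psi_*=g+v\cdot\nabla\theta$. By \eqref{e:fisher}, Step 2, and
\eqref{e:U0} applied to $v\cdot\nabla\theta$,
\[
\limsup_{m\to0}\|U_m\|_m^2\le\mu_0(U_0\cdot\nabla_v\psi_*)
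=\|U_0\|_0^2+\nu(u\cdot\nabla\theta).
\]
It remains to check that the last term vanishes. For $\zeta\in C_c^\infty(\R^d)$
we have $\nu(u\cdot\nabla\zeta)=\nu(\A\zeta)=0$. Since $u\rho\in L^2_{\loc}$, the
identity $\nu(u\cdot\nabla\zeta)=0$ extends to compactly supported
$\zeta\in W^{1,2}$. Take $\zeta=\chi(\cdot/R)\,\theta_N$, where
$\theta_N=(-N)\vee(\theta\wedge N)$ and $\chi\in C_c^\infty$ equals $1$ near the
origin. Let $R\to\infty$ and then $N\to\infty$. As $u,\nabla\theta\in L^2(\nu)$,
dominated convergence gives $\nu(u\cdot\nabla\theta)=0$.

\step4 Proof of (2). Let $\Phi=a\nabla_v\psi$ with $\psi\in\mathcal O$. Expanding
the square and using \eqref{e:poly}, \eqref{e:weak} and \eqref{e:energy}, we get
\[
\limsup_{m\to0}\|U_m-\Phi\|_m^2\le\|U_0-\Phi\|_0^2 .
\]
Let $\omega(m)$ be the best constant in \eqref{e:strong}. We decompose
\begin{align*}
\mu_m(U_m\cdot\Psi)-\mu_0(U_0\cdot\Psi)
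={}&\mu_m\big((U_m-\Phi)\cdot\Psi\big)+(\mu_m-\mu_0)(\Phi\cdot\Psi)\\
&+\mu_0\big((\Phi-U_0)\cdot\Psi\big).
\end{align*}
Since $|\mu_m-\mu_0|\le\mu_m+\mu_0$, the Cauchy--Schwarz inequality gives
\[
\omega(m)\le C\|U_m-\Phi\|_m+\Big(\int|\Phi|^2\,d|\mu_m-\mu_0|\Big)^{1/2}
+C\|U_0-\Phi\|_0 .
\]
By \eqref{e:poly}, $\limsup_{m\to0}\omega(m)\le2C\|a\nabla_v(g-\psi)\|_0$. The
function $g$ is an odd cubic with coefficients in $L^2(\nu)$, so the right side
has infimum zero over $\psi\in\mathcal O$. Hence $\omega(m)\to0$.
\end{proof}

\end{document}
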